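\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\M}{\mathcal M}
\newcommand{\Ga}{\Gamma_{\rm aff}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title[Affine fractional Struwe decomposition]{Sharp Quantitative Struwe Decomposition for the Affine Fractional Sobolev Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the nonnegative almost critical points of the affine fractional $L^2$-Sobolev inequality in $\dot H^s(\R^n)$, $n\ge2$, $0<s<1$, at every energy level. After a single linear change of variables, such a function is close to a sum of standard bubbles. For any number of bubbles, we bound the distance by the affine Euler--Lagrange residual with the optimal rate. We also show that, at bounded energy, the affine residual is comparable to the Euclidean residual of the best linear image.

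\medskip
\noindent{\it {\bf Key words:} Struwe decomposition, affine fractional Sobolev inequality, stability of critical points, ellipsoids.}
\end{abstract}

\maketitle

\section{Introduction}

The loss of compactness in critical Sobolev problems is described by sums of concentrating extremals. Let $n\ge2$ and $0<s<1$, and set
\[
p=\frac{n+2s}{n-2s},\qquad q=p+1,\qquad f(u)=|u|^{p-1}u,\qquad \|u\|^2=\int_{\R^n}|\zeta|^{2s}|\widehat u|^2\,d\zeta ,
\]
with the unitary Fourier transform. We write $\|\cdot\|_*$ for the norm of $\dot H^{-s}$ and $(\cdot,\cdot)$ for the duality pairing. The sharp fractional Sobolev inequality of Lieb \cite{Lieb} leads to the equation $(-\Delta)^su=f(u)$. By Chen--Li--Ou \cite{CLO}, its positive solutions in $\dot H^s$ are the bubbles
\[
U_{z,\lambda}(x)=\lambda^{\frac{n-2s}2}U(\lambda(x-z)),\qquad U(x)=c_{n,s}(1+|x|^2)^{-\frac{n-2s}2}.
\]
Put $E_0=\|U\|^2$. Let $\M_\nu$ be the set of sums $\sigma=U_1+\dots+U_\nu$ of bubbles $U_j=U_{z_j,\lambda_j}$. Their interaction is measured by
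\[
Q(\sigma)=\max_{i\ne j}d_{ij}^{-\frac{n-2s}2},\qquad d_{ij}=\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\lambda_i\lambda_j|z_i-z_j|^2 ,
\]
with $Q=0$ if $\nu=1$. The Euclidean residual is $\Gamma(u)=\|(-\Delta)^su-f(u)\|_*$.

Struwe's theorem \cite{Struwe}, in its fractional form \cite{Gerard,PP}, says that a bounded nonnegative sequence with $\Gamma\to0$ splits into weakly interacting bubbles. For $s=1$ it was made quantitative by Ciraolo--Figalli--Maggi \cite{CFM}, Figalli--Glaudo \cite{FG} and Deng--Sun--Wei \cite{DSW}. The fractional case is due to De Nitti--K\"onig \cite{DK}, Aryan \cite{Aryan} and Chen--Kim--Wei \cite{CKW}. Define
\[
\omega(t)=\begin{cases}t,&\nu=1\text{ or }n<6s,\\ t(1+|\log t|)^{1/2},&\nu\ge2,\ n=6s,\\ t^{p/2},&\nu\ge2,\ n>6s.\end{cases}
\]
By \cite[Theorem 1.1]{CKW}, there are $\delta,C>0$, depending on $n,s,\nu$, such that
\begin{equation}\label{eq:CKW}
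\dist(u,\M_\nu)\le C\omega(\Gamma(u))
\end{equation}
whenever $\|u-\sigma\|\le\delta$ for some $\sigma\in\M_\nu$ with $Q(\sigma)\le\delta$. The same theorem shows that the exponent $1/2$ in the second case cannot be lowered, and that the exponent $p/2$ in the third cannot be raised.

The affine Sobolev inequalities of Zhang \cite{Zhang} and Lutwak--Yang--Zhang \cite{LYZ} strengthen the Euclidean ones and are invariant under $SL(n)$. Their fractional version was proved by Haddad--Ludwig \cite{HL}. Let $\av{\cdot}$ denote the mean over $\Sn$, let $m=\av{|\xi_1|^{2s}}$ and $r=n/(2s)$, and set
\[
A_u(\xi)=\frac1m\int_{\R^n}|\xi\cdot\zeta|^{2s}|\widehat u|^2\,d\zeta,\qquad E(u)=\av{A_u^{-r}}^{-1/r}.
\]
Then $E(u)\le\av{A_u}=\|u\|^2$, and the theorem of \cite{HL} says that $E(u)$ may replace $\|u\|^2$ in Lieb's inequality.

For $Y\in L^1(\Sn)$, let $L_Y$ be the Fourier multiplier with symbol $m^{-1}\av{Y(\xi)|\xi\cdot\zeta|^{2s}}$, so that $L_1=(-\Delta)^s$. The Euler--Lagrange equation of the affine inequality is
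\begin{equation}\label{eq:EL}
L_{w_u}u=f(u),\qquad w_u=\bigl(A_u/E(u)\bigr)^{-r-1}.
\end{equation}
Its operator is an anisotropic stable operator that depends on the unknown. We measure the residual and the distance by the $SL(n)$-invariant quantities
\begin{gather*}
\Ga(u)=\sup\bigl\{(L_{w_u}u-f(u),\varphi):\ (L_{w_u}\varphi,\varphi)\le1\bigr\},\\
D_\nu(u)=\inf_{T\in SL(n)}\dist(u\circ T,\M_\nu).
\end{gather*}

For $s=1$, the function $A_u$ is a quadratic form, and a linear change of variables turns the affine operator into the Laplacian \cite{ST}. The affine residual then controls the Euclidean one. Frank--Li--Yang \cite{FLY} point out that no such comparison is known, even with a worse constant, for the local affine energies with integrability exponent other than $2$. For exponents at least $2$ they prove a sharp estimate for critical points in the absence of bubbling.

The linear reduction also fails for the fractional energy $E$, which is the one we treat. Its near-minimizers were described sharply by Fan--Li--Zhang \cite{FLZ}. To our knowledge, neither a qualitative nor a quantitative multi-bubble decomposition was known for \eqref{eq:EL}. We obtain both.

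\begin{theorem}\label{thm:main}
Let $n\ge2$, $0<s<1$ and $\nu\ge1$. There is $C=C(n,s,\nu)$ such that every nonnegative $u\in\dot H^s(\R^n)$ with $(\nu-\frac12)E_0\le E(u)\le(\nu+\frac12)E_0$ satisfies
\begin{equation}\label{eq:main}
D_\nu(u)\le C\,\omega\bigl(\Ga(u)\bigr).
\end{equation}
The rate is sharp in each case of the definition of $\omega$. In the first, $t$ cannot be replaced by $o(t)$. In the second, $1/2$ cannot be lowered. In the third, $p/2$ cannot be raised.
\end{theorem}

One matrix $T$ serves for all the bubbles. Every linear image of a bubble by an element of $SL(n)$ solves \eqref{eq:EL}, but bubbles of different shapes cannot coexist in an almost critical function, however far apart they are.

Theorem \ref{thm:main} does not follow formally from \eqref{eq:CKW}, for two reasons. First, the profiles of a Palais--Smale sequence do not solve \eqref{eq:EL}. They solve a system whose anisotropy is determined by all of them together, and moving spheres are unavailable for it. Second, for $n\ge6s$ and $\nu\ge2$, the error in \eqref{eq:CKW} may be much larger than the residual. It therefore gives no adequate bound on the anisotropy.

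We overcome the first difficulty with a virial identity for the level intervals of the profiles and of the kernel. It is an infinitesimal form of the interval motion of Brascamp--Lieb--Luttinger \cite{BLL}, applied to the function and the kernel together, as rearrangement is in \cite{HL}. Rigidity has been derived from stationarity under continuous Steiner symmetrization by Carrillo--Hittmeir--Volzone--Yao \cite{CHVY} for aggregation equations. For convex bodies this was done by Milman--Shabelman--Yehudayoff \cite{MSY}; see also \cite{LX,ZQ}.

For the second difficulty, we show by duality that the anisotropy of a Euclidean almost solution is linear in its residual, in every dimension. Together with the Funk--Hecke coefficients computed in \cite{FLZ}, this gives the following comparison.

\begin{theorem}\label{thm:res}
Let $n\ge2$, $0<s<1$ and $\Lambda>0$. There is $C=C(n,s,\Lambda)$ such that every nonnegative $u\in\dot H^s(\R^n)\setminus\{0\}$ with $E(u)\le\Lambda$ satisfies
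\[
C^{-1}\Ga(u)\le\inf_{T\in SL(n)}\Gamma(u\circ T)\le C\,\Ga(u).
\]
\end{theorem}

Section \ref{sec:var} contains the affine normalization and the linear theory at the bubble. Section \ref{sec:comp} gives the qualitative decomposition, and Section \ref{sec:proof} completes the proofs of both theorems. The rigidity of the limiting system is established in Section \ref{sec:rig}.

\section{Variational structure of the affine fractional equation}\label{sec:var}

\subsection{Minimal position}
Norms on $\Sn$ refer to the normalized measure. Let $B_\xi$ be the symmetric bilinear form with $B_\xi(u,u)=A_u(\xi)$. Then
\begin{equation}\label{eq:LY}
(L_Yu,v)=\av{Y B_\xi(u,v)},\qquad \|L_Yu\|_*\le m^{-1}\|Y\|_1\|u\| .
\end{equation}
For bounded even $Y$, polar coordinates give
\begin{equation}\label{eq:kernel}
\begin{gathered}
L_Yu(x)=\mathrm{p.v.}\!\int k_Y(z)\bigl(u(x)-u(x-z)\bigr)dz,\qquad k_Y(z)=\kappa_{n,s}\frac{Y(z/|z|)}{|z|^{n+2s}},\\
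\av{YA_u}=\tfrac12\int k_Y(z)\,\|u-u(\cdot-z)\|_{L^2}^2\,dz ,
\end{gathered}
\end{equation}
with $\kappa_{n,s}>0$.

The function $A_u$ is $2s$-homogeneous, and it is positive on $\Sn$ if $u\neq0$. On bounded sets of $u$, the functions $A_u$ are equicontinuous on $\Sn$. For $T\in SL(n)$ we have $A_{u\circ T}(\xi)=A_u(T\xi)$, and $\av{g\circ T}=\av g$ whenever $g$ is homogeneous of degree $-n$. Hence $E$ and $\Ga$ are $SL(n)$-invariant.

We say that $u\ne0$ is in \emph{minimal position} if $\|u\|\le\|u\circ T\|$ for all $T\in SL(n)$. The next lemma is a variant of \cite[Lemma 3.1]{FLZ}.

\begin{lemma}\label{lem:min}
Every $u\ne0$ has an image $u\circ T$, $T\in SL(n)$, in minimal position. If $u$ is in minimal position, then $A_u\asymp\|u\|^2$ on $\Sn$, with constants depending only on $n,s$. Moreover, $A_u$ has no spherical harmonic component of degree two.
\end{lemma}

\begin{proof}
We have $\|u\circ T\|^2=\av{A_u(T\xi)}\ge c_u|T|^{2s}$, so the minimum exists.

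Let $S$ be a matrix of maximal determinant with columns in $K=\{A_u\le1\}$. By Cramer's rule, $S^{-1}K\subset[-1,1]^n$. Also $A_u(\sum c_i\xi_i)\lesssim\sum|c_i|^{2s}A_u(\xi_i)$. Hence $A_u(\xi)\asymp|S^{-1}\xi|^{2s}$. Testing minimality with $T=(\det S)^{-1/n}S$ gives $|S^{-1}|^n\lesssim\det S^{-1}$. The singular values of $S$ are therefore comparable, and $A_u\asymp\|u\|^2$.

Finally, $\|u\circ T\|^2=\av{A_u(\xi)|T^{-1}\xi|^{-n-2s}}$. Differentiating along $T=e^{tB}$ gives $\av{A_u\,\xi\cdot B\xi}=0$ for all trace-free $B$.
\end{proof}

Whenever $A_u\asymp\|u\|^2$ on $\Sn$, we have
\begin{equation}\label{eq:equiv}
w_u\asymp1,\qquad E(u)\asymp\|u\|^2,\qquad \Ga(u)\asymp\|L_{w_u}u-f(u)\|_* .
\end{equation}

\subsection{Linearization at the radial bubble}
We shall use a form of the standard regularity lifting argument.

\begin{lemma}\label{lem:decay}
Let $|G(x)|\lesssim|x|^{2s-n}$ and $P\in L^{n/2s}$. Suppose that $\varphi\in L^q$ satisfies $\varphi=G*(P\varphi)+\psi$ with $|\psi|\lesssim U$. Then $\varphi\in L^t$ for $\frac n{n-2s}<t<\infty$. If also $P\in L^{t_1}\cap L^{t_2}$ with $1<t_1<\frac n{2s}<t_2<\infty$, then $\varphi/U$ is bounded.
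\end{lemma}

\begin{proof}
Let $P_1$ be the restriction of $P$ to the set where $|x|$, $|P|$ and $|\varphi|$ are at most $M$. Put $P_2=P-P_1$ and $\mathcal Tg=G*(P_2g)$. Then $\varphi=\mathcal T\varphi+\psi_1$ with $|\psi_1|\le C_MU$.

For large $M$, the Hardy--Littlewood--Sobolev and H\"older inequalities make $\mathcal T$ a contraction on $L^q$ and on $L^t$. Thus $\varphi=\sum_{l\ge0}\mathcal T^l\psi_1\in L^t$.

For the second claim, use $|x-y|^{2s-n}U(y)\lesssim U(x)\bigl(|x-y|^{2s-n}+|y|^{2s-n}\bigr)$. It gives
\[
|\mathcal Tg|\lesssim\bigl(\|P_2\|_{L^{t_1}}+\|P_2\|_{L^{t_2}}\bigr)\|g/U\|_{L^\infty}\,U .
\]
So for large $M$ the series also converges in the norm $\|g/U\|_{L^\infty}$.
\end{proof}

Let $\mathcal H=(-\Delta)^s-pU^{p-1}$. We quote two facts from \cite[Section 5]{FLZ}; the first rests on the spectral decomposition in \cite{CFW}. If $\varphi$ has no angular components of degree $0$ or $1$, then
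\begin{equation}\label{eq:gap}
(\mathcal H\varphi,\varphi)\ge\gamma\|\varphi\|^2,\qquad\gamma=\frac{2s}{\frac n2+s+1}.
\end{equation}
If $Y$ is a spherical harmonic of degree $2l$, then $L_Y$ has the symbol $b_lY(\zeta/|\zeta|)|\zeta|^{2s}$, where
\begin{equation}\label{eq:FH}
b_l=(-1)^l\frac{(-s)_l}{(\frac n2+s)_l},\qquad\text{so that}\quad |b_l|\le\frac{s(1-s)}{(\frac n2+s)(\frac n2+s+1)}\quad(l\ge2).
\end{equation}

\begin{proposition}\label{pro:lin}
For even $Y\in L^1(\Sn)$ of mean zero there is $\varphi_Y\in\dot H^s$, linear in $Y$, with $\mathcal H\varphi_Y=L_YU$ and the following properties.
\begin{enumerate}[\rm(i)]
\item The set $\{\varphi_Y:\|Y\|_1\le1\}$ is relatively compact in $\dot H^s$.
\item $|\varphi_Y|+|(-\Delta)^{-s}L_YU|\lesssim\|Y\|_\infty U$.
\item The function $\mathcal KY(\xi)=2(r+1)E_0^{-1}B_\xi(U,\varphi_Y)$ has mean zero. If $Y\in L^2$ has no component of degree two, then $\|Y\|_1\lesssim\|Y-\mathcal KY\|_1$.
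\end{enumerate}
\end{proposition}

\begin{proof}
The distribution $L_YU$ has no angular components of degree $0$ or $1$. By \eqref{eq:gap}, there is a unique solution $\varphi_Y$ without such components, and $\|\varphi_Y\|\le\gamma^{-1}\|L_YU\|_*$. Since $L_YU$ is the $Y$-weighted mean of the compact family $\{m^{-1}|\xi\cdot D|^{2s}U\}_{\xi\in\Sn}\subset\dot H^{-s}$, we get (i).

Let $g_t$ be the Gaussian heat kernel. By \eqref{eq:kernel} and scaling, $|L_Yg_t|\lesssim\|Y\|_\infty(\sqrt t+|x|)^{-n-2s}$. Therefore
\[
\psi:=(-\Delta)^{-s}L_YU=c\int_0^\infty t^{2s-1}(L_Yg_t)*U^p\,dt
\]
satisfies $|\psi|\lesssim\|Y\|_\infty\,|x|^{2s-n}*U^p\lesssim\|Y\|_\infty U$. Lemma \ref{lem:decay}, applied to $\varphi_Y=(-\Delta)^{-s}(pU^{p-1}\varphi_Y)+\psi$, shows that $\varphi_Y/U$ is bounded. The closed graph theorem then gives (ii).

The operator $\mathcal K$ is bounded from $L^1$ to $L^\infty$ and commutes with $O(n)$. It thus acts as a scalar on each space of spherical harmonics. Its values have mean zero because $\varphi_Y$ has no radial component. If $Y$ is a harmonic of degree $2l\ge4$, then $\|L_YU\|_*^2=b_l^2E_0\av{Y^2}$. By \eqref{eq:gap} and \eqref{eq:FH},
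\[
0\le\frac{\av{Y\mathcal KY}}{\av{Y^2}}\le\frac{2(r+1)}{\gamma}\,b_l^2\le\frac{(1-s)^2}{(\frac n2+s)(\frac n2+s+1)}\le\frac12 .
\]
For $Y$ as in (iii), put $h=Y-\mathcal KY$. Then $(I-\mathcal K)\mathcal KY=\mathcal Kh$, so $\|\mathcal KY\|_2\le2\|\mathcal Kh\|_2\lesssim\|h\|_1$. This proves (iii).
\end{proof}

We also recall from \cite[Proposition B.2]{FG} and \cite[Section 2]{CKW} that
\begin{equation}\label{eq:inter}
\int U_i^aU_j^b\lesssim Q(\sigma)^{\min\{a,b\}}\qquad(i\ne j,\ a,b>0,\ a\ne b,\ a+b=q).
\end{equation}
By (ii), $|(L_YU_i,U_j)|\lesssim\|Y\|_\infty\int U_iU_j^p$, while $(L_YU_j,U_j)=0$. Duality gives
\begin{equation}\label{eq:Asigma}
\|A_\sigma-\av{A_\sigma}\|_1\lesssim Q(\sigma)\qquad(\sigma\in\M_\nu).
\end{equation}

\section{Global compactness}\label{sec:comp}

In this section and the next we work with sequences, often dropping the index $k$, and we pass to subsequences freely. Implied constants do not depend on $k$. A sequence $v$ is \emph{$\nu$-bubbling}, $\nu\ge1$, if $\|v-\sigma\|\to0$ for some $\sigma\in\M_\nu$ with $Q(\sigma)\to0$. In that case $\Gamma(v)\to0$. By \eqref{eq:Asigma} and equicontinuity, also $A_v\to\nu E_0$ uniformly on $\Sn$.

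\begin{lemma}\label{lem:match}
Let $\sigma,\sigma'\in\M_\nu$ and $T\in SL(n)$ be sequences with $Q(\sigma)\to0$, $T\to T_\infty$ and $\|\sigma\circ T-\sigma'\|\to0$. Then $T_\infty$ is orthogonal and $Q(\sigma')\asymp Q(\sigma)$.
\end{lemma}

\begin{proof}
Rescale at the point $T^{-1}z_j$ and the scale $\lambda_j$. Then $\sigma\circ T\rightharpoonup U\circ T_\infty$. The weak limit of $\sigma'$ is the sum of the limits of those bubbles whose rescaled parameters stay in a compact set. There must be at least one such bubble for each $j$, and no bubble can occur for two values of $j$. So there is exactly one for each $j$. Hence $U\circ T_\infty$ is a bubble, which makes $T_\infty$ orthogonal. After relabeling, $d'_{ij}\asymp d_{ij}$.
\end{proof}

The following rigidity statement is proved in Section \ref{sec:rig}.

\begin{proposition}\label{pro:rig}
Let $V_1,\dots,V_\nu\in\dot H^s$ be nonnegative and nonzero. Put $A=\sum_jA_{V_j}$ and $w=(A/\av{A^{-r}}^{-1/r})^{-r-1}$. If $L_wV_j=V_j^p$ for every $j$, then $A(\xi)=|M\xi|^{2s}$ for some $M\in GL(n)$.
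\end{proposition}

\begin{proposition}\label{pro:comp}
Let $u_k\ge0$ be in minimal position, with $E(u_k)$ bounded and $\Ga(u_k)\to0$. Then a subsequence either tends to $0$ in $\dot H^s$ or is $\nu$-bubbling for some $\nu\ge1$.
\end{proposition}

\begin{proof}
By \eqref{eq:equiv} we may assume $\|u_k\|\asymp1$. By Lemma \ref{lem:min} and equicontinuity, $A_{u_k}\to A$ and $w_{u_k}\to w$ uniformly on $\Sn$. Here $A$ and $w$ are positive and related as in Proposition \ref{pro:rig}. It follows that
\begin{equation}\label{eq:PS}
\|L_wu_k-u_k^p\|_*\to0 .
\end{equation}

We apply the profile decomposition of G\'erard \cite[Th\'eor\`eme 1.1]{Gerard}; see also \cite{PP}. It provides centers and scales with $d_{ij}\to\infty$ for $i\ne j$, and weak limits $V_j$ of the correspondingly rescaled $u_k$. These satisfy $\sum\|V_j\|^2<\infty$ and
\[
\lim_{J\to\infty}\limsup_{k\to\infty}\Bigl\|u_k-\sum_{j\le J}V_{j,k}\Bigr\|_{L^q}=0 ,
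\]
where $V_{j,k}$ is $V_j$ placed at the $j$-th center and scale.

Each $V_j$ is nonnegative. By \eqref{eq:PS} and local compactness, it solves $L_wV_j=V_j^p$. Sobolev's inequality bounds the norm of a nonzero solution from below, so there are only finitely many nonzero profiles $V_1,\dots,V_\nu$. The remainder $\rho_k=u_k-\sum_jV_{j,k}$ tends to $0$ in $L^q$, and
\[
\|\rho_k\|^2\lesssim(L_w\rho_k,\rho_k)=\int\Bigl(u_k^p-\sum_jV_{j,k}^p\Bigr)\rho_k+o(1)\to0 .
\]
In particular $\nu\ge1$. Each form $B_\xi$ is invariant under the rescalings, and distinct profiles converge weakly to zero in each other's frames. Hence $A=\sum_jA_{V_j}$. Proposition \ref{pro:rig} now gives $A(\xi)=|M\xi|^{2s}$.

The minimality $\av A\le\av{A\circ T}$ passes to the limit. Choosing $T$ with $MT$ conformal, we get $\av A\le|\det M|^{2s/n}=\av{A^{-r}}^{-1/r}$. By Jensen's inequality, $A$ is constant on $\Sn$. Thus $w\equiv1$, and each $V_j$ is a bubble by \cite{CLO}.
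\end{proof}

With $w\equiv1$ throughout, the same proof gives the Euclidean statement: a bounded nonnegative sequence with $\Gamma\to0$ has a subsequence that tends to $0$ or is bubbling.

\section{Proof of the quantitative estimates and of their sharpness}\label{sec:proof}

\subsection{Isotropy of Euclidean almost solutions}
For $v=\sigma+\rho$ with $\sigma\in\M_\nu$, set
\[
\mathcal H_j=(-\Delta)^s-pU_j^{p-1},\qquad N_j=f(v)-U_j^p-pU_j^{p-1}(v-U_j).
\]
Then, for every $\varphi\in\dot H^s$,
\begin{equation}\label{eq:test}
\bigl((-\Delta)^sv-f(v),\varphi\bigr)=(\mathcal H_j\varphi,v-U_j)-\int N_j\varphi .
\end{equation}

\begin{lemma}\label{lem:N}
There is $\vartheta>0$ such that, for $\|\rho\|\le1$,
\[
\int\Bigl|N_j-\sum_{i\ne j}U_i^p\Bigr|\,U_j\lesssim Q(\sigma)^{1+\vartheta}+\|\rho\|^2 .
\]
\end{lemma}

\begin{proof}
At a given point, let $M_1\ge M_2$ be the two largest of the values $U_i$, with $M_2=0$ if $\nu=1$. Put $S=\sigma-U_j$, so that $\min\{U_j,S\}\lesssim M_2$. Let $N(h)=f(U_j+h)-U_j^p-pU_j^{p-1}h$, so that $N_j=N(S+\rho)$.

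We have $|N'(h)|U_j\lesssim(U_j+|h|)^{p-1}\min\{U_j,|h|\}$. Therefore
\[
|N(S+\rho)-N(S)|\,U_j\lesssim M_1^{p-1}M_2^2+\sigma^{p-1}\rho^2+|\rho|^{q}.
\]
Next, $N(S)-\sum_{i\ne j}U_i^p=\sigma^p-\sum_iU_i^p-pU_j^{p-1}S$. If $U_j=M_1$, we expand $\sigma^p$ to first order about $U_j$. Otherwise we use $U_j\le M_2$ and $0\le\sigma^p-\sum_iU_i^p\lesssim M_1^{p-1}M_2$. In both cases,
\[
\Bigl|N(S)-\sum_{i\ne j}U_i^p\Bigr|\,U_j\lesssim M_1^{p-1}M_2^2+M_1M_2^p .
\]
For $0<\vartheta<\min\{1,\frac{p-1}2\}$, both terms on the right are at most $M_1^{p-\vartheta}M_2^{1+\vartheta}$. The claim follows from \eqref{eq:inter} and Sobolev's inequality.
\end{proof}

We measure the anisotropy of $v$ by the mean-zero function $X_v=A_v/\|v\|^2-1$.

\begin{proposition}\label{pro:iso}
Let $v$ be $\nu$-bubbling. Then there is a sequence $\sigma\in\M_\nu$ with
\[
\|v-\sigma\|\lesssim\omega(\Gamma(v)),\qquad Q(\sigma)\lesssim\Gamma(v),\qquad\|X_v\|_1\lesssim\Gamma(v).
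\]
\end{proposition}

\begin{proof}
Take $\sigma$ from \eqref{eq:CKW}, and put $\rho=v-\sigma$ and $Q=Q(\sigma)$. Lemma \ref{lem:match} gives $Q\to0$. Since $p>1$, in every case
\[
\|\rho\|^2\lesssim\omega(\Gamma(v))^2\lesssim\Gamma(v).
\]

We first bound $Q$ by a classical argument of Bahri \cite{Bahri}. The function $Z_j=\lambda_j\partial_{\lambda_j}U_j$ satisfies $\mathcal H_jZ_j=0$ and $|Z_j|\lesssim U_j$. By \eqref{eq:test} and Lemma \ref{lem:N},
\begin{equation}\label{eq:Z}
\Bigl|\sum_{i\ne j}\int U_i^pZ_j\Bigr|\lesssim\Gamma(v)+Q^{1+\vartheta}.
\end{equation}
The conformal group acts isometrically on $\dot H^s$. It moves $U_{z,\lambda}$ as it moves the point $(z,1/\lambda)$ of hyperbolic space. Hence $\int U_i^pU_j=F(d_{ij})$ for a function $F$ of one variable. For concentric bubbles, dominated convergence gives $-dF'(d)\asymp d^{-(n-2s)/2}$ as $d\to\infty$. Moreover,
\[
\int U_i^pZ_j=F'(d_{ij})\bigl(d_{ij}-2\lambda_i/\lambda_j\bigr).
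\]
Order the bubbles so that $\lambda_1\le\dots\le\lambda_\nu$. For $i<j$ and large $d_{ij}$,
\[
2^j(d_{ij}-2\lambda_i/\lambda_j)+2^i(d_{ij}-2\lambda_j/\lambda_i)\ge2^j(d_{ij}-2)-2^id_{ij}\ge d_{ij}.
\]
Thus $\sum_j2^j\sum_{i\ne j}\int U_i^pZ_j\le-cQ$, and \eqref{eq:Z} yields $Q\lesssim\Gamma(v)$.

Now let $Y$ be even, of mean zero, with $\|Y\|_\infty\le2$. Let $\varphi_j$ be $\varphi_Y$ rescaled to the center and scale of $U_j$. Then $\mathcal H_j\varphi_j=L_YU_j$ and $|\varphi_j|\lesssim U_j$. By \eqref{eq:test}, Lemma \ref{lem:N} and \eqref{eq:inter},
\[
|(L_YU_j,v-U_j)|\lesssim\Gamma(v)+Q+\|\rho\|^2\lesssim\Gamma(v).
\]
Since $(L_YU_j,U_j)=0$,
\[
\av{YA_v}=2\sum_j(L_YU_j,v-U_j)-(L_Y\sigma,\sigma)+(L_Y\rho,\rho).
\]
By \eqref{eq:Asigma}, the right side is $O(\Gamma(v))$. The choice $Y=\operatorname{sgn}X_v-\av{\operatorname{sgn}X_v}$ finishes the proof.
\end{proof}

\subsection{Comparison of the two residuals}

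\begin{proposition}\label{pro:local}
Let $u$ be $\nu$-bubbling. Then $\Ga(u)\lesssim\Gamma(u)$. If $u$ is also in minimal position, then $\Gamma(u)\lesssim\Ga(u)$.
\end{proposition}

\begin{proof}
Put $X=X_u$, $\delta=\|X\|_1$ and $Y=-(r+1)X$. Since $\|X\|_\infty\to0$ and $\av X=0$, Taylor's formula gives $\|w_u-1-Y\|_1\lesssim\av{X^2}=o(\delta)$. With $R=L_{w_u}u-f(u)$ we have $\|R\|_*\asymp\Ga(u)$, and
\begin{equation}\label{eq:two}
(-\Delta)^su-f(u)=R-L_Yu+o(\delta)\qquad\text{in }\dot H^{-s}.
\end{equation}
Proposition \ref{pro:iso} gives $\delta\lesssim\Gamma(u)$, which proves the first claim. For the second it suffices to show that $\delta\lesssim\Ga(u)$.

Let $\sigma=\sum U_j$ satisfy $\|u-\sigma\|\to0$ and $Q(\sigma)\to0$. Let $\varphi_j$ be $\varphi_Y$ rescaled to $U_j$. We cancel the anisotropic term by passing to
\[
\tilde u=u+\sum_j\varphi_j,\qquad\|\varphi_j\|\lesssim\delta .
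\]
By \eqref{eq:two} and $\mathcal H_j\varphi_j=L_YU_j$,
\[
(-\Delta)^s\tilde u-f(\tilde u)=R-L_Y(u-\sigma)-\Bigl[f(\tilde u)-f(u)-\sum_jpU_j^{p-1}\varphi_j\Bigr]+o(\delta).
\]
Here $\|L_Y(u-\sigma)\|_*=o(\delta)$. The derivative of $f:L^q\to L^{q'}$ is uniformly continuous on bounded sets. So the bracket equals $p\sum_j(\sigma^{p-1}-U_j^{p-1})\varphi_j+o(\delta)$ in $L^{q'}$.

In the frame of $U_j$, the other bubbles are bounded in $L^q$ and tend to $0$ in $L^t_{\rm loc}$ for $t<q$. In the same frame, $\varphi_j/\delta$ stays in a compact subset of $L^q$, by Proposition \ref{pro:lin}(i). The bracket is therefore $o(\delta)$.

The sequence $\tilde u$ is $\nu$-bubbling, so Proposition \ref{pro:iso} applies to it:
\begin{equation}\label{eq:tilde}
\|X_{\tilde u}\|_1\lesssim\Gamma(\tilde u)\lesssim\Ga(u)+o(\delta).
\end{equation}
On the other hand, $u-U_j\rightharpoonup0$ in the frame of $U_j$. The same compactness gives, uniformly in $\xi$,
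\[
B_\xi(u,\varphi_j)=B_\xi(U,\varphi_Y)+o(\delta)=-\tfrac12E_0\,\mathcal KX(\xi)+o(\delta).
\]
Hence $A_{\tilde u}=A_u-\nu E_0\mathcal KX+o(\delta)$. Subtracting means and using $\|u\|^2\to\nu E_0$, we find
\[
X_{\tilde u}=X-\mathcal KX+o(\delta)\qquad\text{in }L^1(\Sn).
\]
By Lemma \ref{lem:min}, $X$ has no component of degree two. Proposition \ref{pro:lin}(iii) and \eqref{eq:tilde} give $\delta\lesssim\Ga(u)+o(\delta)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:res}}
By passing to minimal position, we see that $\|u\|_{L^q}\lesssim E(u)^{1/2}$ and $\Ga(u)\lesssim E(u)^{1/2}+E(u)^{p/2}$. We also see that $\Ga(u)\asymp E(u)^{1/2}$ when $E(u)$ is small. Similarly, $\Gamma(u)\asymp\|u\|$ when $\|u\|$ is small.

Suppose that the upper bound fails. Then there is a sequence $u\ge0$ in minimal position with $E(u)\le\Lambda$ and $\Gamma(u)>k\,\Ga(u)$. Since $\Gamma(u)$ is bounded, $\Ga(u)\to0$. By Proposition \ref{pro:comp}, either $\|u\|\to0$ or $u$ is bubbling. The first alternative contradicts the estimates above, and the second contradicts Proposition \ref{pro:local}.

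Suppose that the lower bound fails. By invariance there is a sequence $u\ge0$ with $E(u)\le\Lambda$ and $\Ga(u)>k\,\Gamma(u)$. Then $\Gamma(u)\to0$. The inequality $\|u\|^2\le\Gamma(u)\|u\|+\|u\|_{L^q}^q$ shows that $\|u\|$ is bounded. So either $\|u\|\to0$ or $u$ is bubbling. In the first case $\Ga(u)\lesssim\|u\|\lesssim\Gamma(u)$. In the second case the same conclusion follows from Proposition \ref{pro:local}. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that \eqref{eq:main} fails. Then there is an admissible sequence $u$ in minimal position with $D_\nu(u)>k\,\omega(\Ga(u))$. Since $D_\nu(u)$ is bounded, $\Ga(u)\to0$. By Proposition \ref{pro:comp}, $u$ is $\nu'$-bubbling for some $\nu'$. As $E(u)\to\nu'E_0$, we have $\nu'=\nu$. Now \eqref{eq:CKW} and Proposition \ref{pro:local} give
\[
D_\nu(u)\le\dist(u,\M_\nu)\lesssim\omega(\Gamma(u))\lesssim\omega(\Ga(u)),
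\]
a contradiction.

We turn to sharpness. For the linear rate, let $u=(1-t)\sigma$ with $t\to0$. Choose $\sigma\in\M_\nu$ with $Q(\sigma)\to0$ so fast that $\Gamma(\sigma)\le t$ and $\|\sigma\|_{L^q}\le\nu^{1/q}\|U\|_{L^q}+t^2$. Then $\Ga(u)\lesssim\Gamma(u)\lesssim t$. Every element of $\M_\nu$ has $L^q$-norm at least $\nu^{1/q}\|U\|_{L^q}$, and this norm is $SL(n)$-invariant. Hence $D_\nu(u)\gtrsim t$.

Now let $\nu\ge2$ and $n\ge6s$. Put $\tilde\omega(t)=t^a$ with $\frac p2<a<1$ if $n>6s$, and $\tilde\omega(t)=t|\log t|^a$ with $0<a<\frac12$ if $n=6s$. By the sharpness of \eqref{eq:CKW}, there is a $\nu$-bubbling sequence $v$ with
\begin{equation}\label{eq:bad}
\dist(v,\M_\nu)/\tilde\omega(\Gamma(v))\to\infty .
\end{equation}
Testing with $v^-$ gives $\|v^-\|^2\le\Gamma(v)\|v^-\|+\|v^-\|_{L^q}^q$. Since $\|v^-\|_{L^q}\to0$, we get $\|v^-\|\lesssim\Gamma(v)$. So \eqref{eq:bad} also holds for $v^+$, and we may assume $v\ge0$. Because $\Ga(v)\lesssim\Gamma(v)=o(\dist(v,\M_\nu))$, it remains to prove that
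\begin{equation}\label{eq:dist}
\dist(v,\M_\nu)\lesssim D_\nu(v)+\Gamma(v)=:\varepsilon .
\end{equation}

Choose $T\in SL(n)$ and $\sigma'\in\M_\nu$ with $\|v\circ T-\sigma'\|\le\varepsilon$. By polar decomposition we may take $T=e^B$ with $B$ symmetric and trace-free. Since $A_v\asymp1$ and $\|v\circ T\|$ is bounded, $T$ is bounded. Apply Lemma \ref{lem:match} with the sequence $\sigma$ of Proposition \ref{pro:iso}. It gives $B\to0$ and $Q(\sigma')\lesssim\Gamma(v)$. By \eqref{eq:Asigma}, $A_{v\circ T}$ is therefore within $O(\varepsilon)$ of a constant in $L^1(\Sn)$. But
\[
A_{v\circ T}(\xi)=\|v\|^2|T\xi|^{2s}\bigl(1+X_v(T\xi/|T\xi|)\bigr),
\]
where $\|X_v\|_1\lesssim\varepsilon$ and $|T\xi|^{2s}=1+2s\,\xi\cdot B\xi+O(|B|^2)$. Hence $|B|\lesssim\varepsilon$. Each term of $\sigma'\circ T^{-1}$ lies within $C|B|$ of a bubble, and \eqref{eq:dist} follows. \qed

\section{Rigidity of the limiting system}\label{sec:rig}

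This section proves Proposition \ref{pro:rig}. Write $L=L_w$, let $a$ be its symbol, and let $k=k_w$ be its kernel in \eqref{eq:kernel}. Thus $k$ is a constant multiple of $A^{-r-1}$, and $k\asymp|z|^{-n-2s}$. Constants may now depend on the $V_j$, and $V$ denotes any one of them.

\subsection{Decay and regularity}

\begin{lemma}\label{lem:reg}
We have $V\in C^{1,1}$, $V\asymp U$, $|\nabla V|+|D^2V|\lesssim U$ and $|x||\nabla V|\in L^q$. Moreover, $k\in C^1(\R^n\setminus\{0\})$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{CK} and scaling, the heat kernel of $L$ is comparable to $\min\{t^{-n/2s},t|x|^{-n-2s}\}$. So its Green function satisfies $G\asymp|x|^{2s-n}$, and $V=G*V^p$. This gives $V\gtrsim U$. Both parts of Lemma \ref{lem:decay}, applied in turn with $P=V^{p-1}$, give $V\lesssim U$.

As $V$ is bounded, $V^p$ is a Lipschitz function of $V$. For $s\le t\le1$, therefore, $V\in\dot H^t$ implies $V^p\in\dot H^t$, and hence $V\in\dot H^{t+2s}$. By iteration, $\nabla V\in L^2\cap\dot H^s$. Lemma \ref{lem:decay}, applied to $\nabla V=G*(pV^{p-1}\nabla V)$, gives $|\nabla V|\lesssim U$.

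Now $V^{p-1}$ is bounded and Lipschitz. The same iteration for the differentiated equation gives $D^2V\in\dot H^s$. After a second differentiation, the extra source term is bounded by $CV^{p-2}|\nabla V|^2\lesssim U^p$. So Lemma \ref{lem:decay} gives $|D^2V|\lesssim U$.

Put $g=V^p$. Then $|g|+|\nabla g|\lesssim(1+|x|)^{-n-2s}$. Since $n+2s>2$, both $g$ and $x_i\partial_lg$ belong to $L^{q'}\subset\dot H^{-s}$, and $\widehat g\in H^1\cap L^\infty$. Since $w$ is bounded and $\av{|\xi_1|^{2s-1}}<\infty$, we have $|\nabla a|\lesssim|\zeta|^{2s-1}$. Differentiating $\zeta_l\widehat V=\zeta_l\widehat g/a$ yields
\[
\widehat{x_i\partial_lV}=\frac{\widehat{x_i\partial_lg}}a+\frac{\zeta_l\,\partial_ia}{a^2}\,\widehat g .
\]
Thus $x_i\partial_lV\in\dot H^s\subset L^q$. In particular, $O\mapsto V\circ O$ is a $C^1$ map from $SO(n)$ to $\dot H^s$. Since $A_V(O\xi)=A_{V\circ O}(\xi)$, the functions $A$ and $k$ are $C^1$ away from the origin.
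\end{proof}

\subsection{A virial identity for level intervals}
Fix a unit vector $e$ and write $x=(y,\tau)\in e^\perp\times\R$. A \emph{level interval} of $g\ge0$, over $y$ at height $b>0$, is a component $I=(\tau_-,\tau_+)$ of $\{\tau:g(y,\tau)>b\}$. We denote its midpoint by $c(I)$. We call $I$ \emph{regular} if $\partial_\tau g\ne0$ at both endpoints.

Let $\mu_g$ be the measure on level intervals given by $dy\,db$ and counting measure. On almost every line, $g$ is the integral of the indicator functions of its level intervals. Define $\dot g(x)=c(I)\,\partial_\tau g(x)$, where $I$ is the level interval that ends at $x$. Put $\dot g(x)=0$ if $\partial_\tau g(x)=0$. We use this only for $V$, $k$ and increasing functions of them. The one-dimensional coarea formula gives
\begin{equation}\label{eq:coarea}
\int h\,\dot g\,dx=\int c(I)\bigl(h(y,\tau_-)-h(y,\tau_+)\bigr)d\mu_g(I)
\end{equation}
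whenever $h\dot g$ is integrable. In particular, this integral vanishes if $h$ is a function of $g$.

Since $V\asymp U$, the values of $1+|x|$ at the two ends of a level interval of $V$ are comparable. Hence $|\dot V|\lesssim(1+|x|)|\nabla V|\in L^q$. Likewise $|\dot k|\lesssim k$, and by homogeneity $\dot k=k_{Y_0}$ for a bounded even function $Y_0$ on $\Sn$.

Consider intervals $I_1,I_2,J$ with half-lengths $l_1,l_2,l_3$, and put $\theta=c(I_1)-c(I_2)-c(J)$. Then
\[
\iint1_{I_1}(\tau)1_{I_2}(\tau')1_J(\tau-\tau')\,d\tau\,d\tau'=\Theta(\theta),\qquad\Theta=1_{[-l_1,l_1]}*1_{[-l_2,l_2]}*1_{[-l_3,l_3]} .
\]
The function $\Theta$ is even, $C^1$, and nonincreasing on $[0,\infty)$. So $-\theta\Theta'(\theta)\ge0$. Define
\[
\mathcal D(g)=\iint\Bigl(\int_0^\infty\sum_J\bigl(-\theta\Theta'(\theta)\bigr)\,db\Bigr)d\mu_g(I_1)\,d\mu_g(I_2)\in[0,\infty].
\]
Here $I_1$ and $I_2$ lie over $y_1$ and $y_2$, and $J$ runs over the level intervals of $k$ over $y_1-y_2$ at height $b$.

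\begin{lemma}\label{lem:virial}
We have $\mathcal D(V)=-\av{Y_0A_V}$.
\end{lemma}

\begin{proof}
Fix a smooth convex $\Phi$ with $\Phi=0$ on $(-\infty,1]$, $\Phi'>0$ on $(1,\infty)$ and $\Phi'=1$ on $[2,\infty)$. For $\eta>0$ put $v=\eta\Phi(V/\eta)$. This is a $C^{1,1}$ function of compact support, with
\[
d\mu_v=\Phi'(b/\eta)\,d\mu_V,\qquad\dot v=\Phi'(V/\eta)\dot V .
\]
Let $k_N=\min\{k,N\}$, so that $\dot k_N=\dot k\,1_{\{k<N\}}\in L^1$.

Decompose the three factors of $\iint v(x)v(x')k_N(x-x')\,dx\,dx'$ into level intervals. By \eqref{eq:coarea}, dotting the first, second or third factor replaces $\Theta$ by $-c(I_1)\Theta'$, $c(I_2)\Theta'$ or $c(J)\Theta'$, respectively. These integrals converge absolutely, because $v$ and $\dot v$ are bounded with compact support and $k_N,\dot k_N\in L^1$. Adding them, we find that the part of $\mathcal D(v)$ with $b<N$ equals
\[
2\int\dot v\,(k_N*v)\,dx+\int\dot k_N(z)\int v(x)v(x-z)\,dx\,dz .
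\]
Since $\int\dot vv=0$ and $\int\dot k_N=0$, this is
\[
-2\int\dot v(x)\int k_N(z)\bigl(v(x)-v(x-z)\bigr)dz\,dx-\frac12\int\dot k_N(z)\|v-v(\cdot-z)\|_{L^2}^2\,dz .
\]
Let $N\to\infty$, using \eqref{eq:kernel}, the evenness of $k$ and $v\in C^{1,1}$. We obtain
\begin{equation}\label{eq:virial}
\mathcal D(v)=-2\int\dot v\,Lv\,dx-\av{Y_0A_v}.
\end{equation}

As $\eta\downarrow0$, we have $\mathcal D(v)\uparrow\mathcal D(V)$ by monotone convergence. Dominated convergence in the Gagliardo seminorm gives $v\to V$ in $\dot H^s$. It remains to show that $\int\dot v\,Lv\to0$.

Put $h=V-v$. By \eqref{eq:coarea}, $\int\dot v\,LV=\int\dot v\,V^p=0$. Hence
\[
\Bigl|\int\dot v\,Lv\Bigr|\le\|\dot V\|_{L^q}\|Lh\|_{L^{q'}} .
\]
The function $h$ is constant on $\{V\ge2\eta\}$, so Lemma \ref{lem:reg} gives $|h|+|D^2h|\lesssim\eta$. Thus $\|Lh\|_{L^\infty}\lesssim\eta$. By convexity, $Lv\le\Phi'(V/\eta)LV\le V^p$. Also $Lv$ is integrable with integral zero. It follows that $\|Lh\|_{L^1}\le3\int V^p<\infty$. Interpolation gives $\|Lh\|_{L^{q'}}\to0$, and the lemma follows from \eqref{eq:virial}.
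\end{proof}

\subsection{Conclusion: identification of the ellipsoid}
We now use the relation between the kernel and the profiles. Since $A$ is a function of $k$, \eqref{eq:coarea} gives $\int_{\{1<k<2\}}\dot kA\,dz=0$. The integrand is homogeneous of degree $-n$. On every ray, the ratio of the outer to the inner radius of $\{1<k<2\}$ is the same. So this integral is a positive multiple of $\av{Y_0A}$. By Lemma \ref{lem:virial},
\[
\sum_j\mathcal D(V_j)=-\av{Y_0A}=0 .
\]
All terms are nonnegative, so $\mathcal D(V)=0$ for $V=V_1$.

By the implicit function theorem, regular level intervals of $V$ come in $C^1$ families parametrized by $(y,b)$. The same holds for $k$ over points $y\ne0$. The integrand of $\mathcal D$ is continuous in these parameters, so it vanishes for every such regular triple. As $\Theta'(0)=0$, this means that $\Theta'(\theta)=0$. Equivalently,
\begin{equation}\label{eq:trap}
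1_{I_2}*1_J\quad\text{takes equal values at the two endpoints of }I_1 .
\end{equation}

By Sard's theorem, $V$ has a regular level interval $I_2$, with endpoints $x_\pm=(y_0,\tau_\pm)$. Let $J$ be any regular level interval of $k$ over a point $y\ne0$. Let $\xi=(y,c)$, $c=c(J)$, be its midpoint.

For small $t>0$, the interval $tJ$ is a regular level interval of $k$ over $ty$. Let $I_1$ be the member of the family through $I_2$ that lies over $y_0+ty$ at height $V(x_-+t\xi)$. Its left endpoint is $\tau_-+tc$. The trapezoid $1_{I_2}*1_{tJ}$ takes half of its maximal value exactly at the two points $\tau_\pm+tc$. By \eqref{eq:trap}, the right endpoint of $I_1$ is $\tau_++tc$. Therefore
\[
V(x_-+t\xi)=V(x_++t\xi)\qquad\text{for small }t>0 .
\]
Differentiating at $t=0$ gives $\mathbf n\cdot\xi=0$, where $\mathbf n=\nabla V(x_-)-\nabla V(x_+)$. This vector does not depend on $J$, and $\mathbf n\cdot e>0$.

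Thus the midpoints of all these regular level intervals of $k$ lie in the hyperplane $\mathbf n^\perp$. On each line over $y\neq0$, almost every height has only regular level intervals. Such a height then has at most one, and it is centered on $\mathbf n^\perp$. Consequently $k$ is invariant under the linear reflection that fixes $\mathbf n^\perp$ and sends $e$ to $-e$.

The group of linear maps preserving $k$ is compact, so it preserves an inner product. For that inner product, the reflection just found is the orthogonal reflection in the direction $e$. Since $e$ was arbitrary, the group is the full orthogonal group of the inner product. Hence $A(\xi)=|M\xi|^{2s}$ for some $M\in GL(n)$, and Proposition \ref{pro:rig} is proved. \qed

\end{document}
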